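\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}

\newtheorem{teor}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Polyhedral $\mathcal L_\infty$-spaces and Radon--Nikod\'ym compacta]{On polyhedral $\mathcal L_\infty$-spaces and Radon--Nikod\'ym compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct in {\sf ZFC} an isomorphically polyhedral $\mathcal L_\infty$-space that embeds into no Asplund Lindenstrauss space, a Radon--Nikod\'ym compact space that is not a continuous image of a zero-dimensional one, and a quasi Radon--Nikod\'ym compact space that is not a continuous image of any Radon--Nikod\'ym compact space. The last example yields a $\sigma$-Asplund generated space that embeds into no Asplund generated space.
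\end{abstract}

\maketitle

\section{Polyhedral spaces and fragmentable compacta}

A real Banach space is \emph{polyhedral} when the unit balls of its finite dimensional subspaces are polytopes, and \emph{isomorphically polyhedral} when this holds for some equivalent norm. Such spaces are Asplund and $c_0$-saturated; see \cite{fonfbound,survey}. A \emph{Lindenstrauss space} is a real Banach space whose dual is isometric to some $L_1(\mu)$. The two classes are related as follows.

\begin{enumerate}
\item Separable Asplund Lindenstrauss spaces are isomorphically polyhedral \cite{fonfpre}. Nonseparable ones need not be, even when they are $C(K)$-spaces \cite{fpst}.
\item Some separable Asplund $\mathcal L_\infty$-spaces contain no copy of $c_0$ \cite{bd}. They embed into no Asplund Lindenstrauss space, but they are not isomorphically polyhedral either.
\item Answering a question of Fonf, Castillo and Papini \cite{cp} found an isomorphically polyhedral $\mathcal L_\infty$-space that is not isomorphic to a Lindenstrauss space. It is a twisted sum (see \cite{cs} for later results on these), and it lies inside an isomorphically polyhedral Lindenstrauss space.
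\end{enumerate}

Thus a weaker form of Fonf's question survives \cite{cp}:

\smallskip
\noindent (A) \emph{Does every isomorphically polyhedral $\mathcal L_\infty$-space embed into an isomorphically polyhedral, or just Asplund, Lindenstrauss space?}
\smallskip

Passing to dual balls, one meets two older questions of the same kind. A \emph{quasi-metric} on a compact Hausdorff space $K$ is a symmetric function $\rho:K\times K\to[0,\infty)$ that vanishes exactly on the diagonal. It \emph{fragments} $K$ if, for each $\varepsilon>0$, every nonempty closed set has a nonempty relatively open subset $W$ with $\rho<\varepsilon$ on $W\times W$. The space $K$ is \emph{Radon--Nikod\'ym} (RN) if it is homeomorphic to a weak* compact subset of the dual of an Asplund space. By Namioka's theorem \cite{nam87}, this happens if and only if some lower semicontinuous metric fragments $K$. If a lower semicontinuous quasi-metric fragments $K$, then $K$ is called \emph{quasi RN} \cite{arv}. The known facts are these.

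\begin{enumerate}
\setcounter{enumi}{3}
\item Continuous images of RN compacta are quasi RN \cite{arv}. The quasi RN compacta coincide with Reznichenko's strongly fragmentable compacta \cite{nam02} and with the countably lower fragmentable compacta of \cite{fhm}; see \cite{avi}.
\item A quasi RN compact space is RN if it is zero-dimensional \cite{arv}, or if its weight is less than $\mathfrak b$ \cite{avi}.
\item Avil\'es and Koszmider \cite{ak} solved Namioka's problem by constructing a zero-dimensional RN compact space with a continuous image that is not RN.
\item Every Eberlein compact space is a continuous image of a zero-dimensional Eberlein compact space \cite{brw}.
\end{enumerate}

What remains to be decided is how large the class of continuous images is (see \cite{nam02,avi,akal,ak} for background):

\smallskip
\noindent (B) \emph{Is every RN compact space a continuous image of a zero-dimensional RN compact space?}

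\noindent (C) \emph{Is every quasi RN compact space a continuous image of an RN compact space?}
\smallskip

To our knowledge these questions have remained open. We answer (A), (B) and (C) in the negative, with no additional axioms. The three proofs share one mechanism. A hypothetical embedding or cover has a defect at each fibre of our space. We arrange that nearly worst defects accumulate at a limit fibre in every possible position, and there a countability or fragmentation argument forces a strictly larger defect.

\section{Preliminaries}

Complex Banach spaces will be regarded as real ones. We write $\T$ and $\D$ for the unit circle and the closed unit disc, and $\N=\{1,2,\dots\}$. For $\mathcal L_\infty$-spaces we refer to \cite{lt}. A space whose dual is isomorphic to $\ell_1(\Gamma)$ is an Asplund $\mathcal L_\infty$-space. The Lindenstrauss spaces are the spaces that are $\mathcal L_{\infty,\lambda}$ for all $\lambda>1$, so each separable subspace of a Lindenstrauss space lies in a separable Lindenstrauss subspace. If the latter is infinite dimensional and has separable dual, this dual is isometric to $\ell_1$.

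The following two facts are standard.

\begin{lema}\label{frag}
Let $\rho$ be a lower semicontinuous quasi-metric that fragments a compact space $L$, and let $\varepsilon>0$.
\begin{itemize}
\item[(i)] For each continuous $f:L\to\R$ there is $n$ such that $\rho(x,y)<1/n$ implies $|f(x)-f(y)|<\varepsilon$.
\item[(ii)] If $\psi$ maps a closed set $A\subset L$ continuously onto a nonempty compact space, there is $W\subset A$ such that $\rho<\varepsilon$ on $W\times W$ and $\psi(W)$ has nonempty interior.
\end{itemize}
\end{lema}

\begin{proof}
(i) The compact set $\{(x,y):|f(x)-f(y)|\ge\varepsilon\}$ misses the diagonal, so $\rho$ is bounded away from $0$ on it.

(ii) Take a minimal closed $A_0\subset A$ with $\psi(A_0)=\psi(A)$, and a nonempty relatively open $W\subset A_0$ with $\rho<\varepsilon$ on $W\times W$. Then $\psi(W)$ contains the complement of the proper closed subset $\psi(A_0\setminus W)$.
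\end{proof}

The first two examples are built on the tree $T$ of all sequences $t:\alpha\to\N$, with $\alpha<\omega_1$, such that
$$w(t)=\sum_{\xi<\alpha}2^{-t(\xi)}<\infty .$$
We write $|t|=\alpha$, $s\le t$ when $t$ extends $s$, and $s\cat a$ for $s$ followed by $a$. Given $s\le t$, call a position $\xi\in[|s|,|t|)$ a \emph{record} of $(s,t)$ if $t(\xi)<t(\eta)$ for all $\eta\in[|s|,\xi)$. The values at successive records decrease, so there are finitely many records. Put $\zeta_n=e^{in}$, a sequence all of whose tails are dense in $\T$, and
$$r(s,t)=\prod\{\zeta_{t(\xi)}:\ \xi \text{ is a record of }(s,t)\},\qquad r(t,t)=1 .$$
If $t\le u$ and $|t|$ is a limit ordinal, then
\begin{equation}\label{cocycle}
r(s,u)=r(s,t)\,r(t,u)\quad\text{for all sufficiently long } s<t .
\end{equation}
Indeed, assume $t<u$. Only finitely many values of $t$ are at most $u(|t|)$. Once $s$ is long enough to include all of them, the records of $(s,u)$ are those of $(s,t)$ together with those of $(t,u)$.

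A \emph{cone} is a set $C(u,\beta)=\{t\in T: u\le t,\ w(t)<\beta\}$ with $w(u)<\beta$. The tree $T$ is a variant of Kurepa's tree of well-ordered sets of rationals, and the next lemma follows the proof that his tree is not special \cite{todtrees}. The function $r$ is modelled on Todor\v cevi\'c's walks \cite{todwalks}.

\begin{lema}\label{chain}
Start with a cone $C_1$. At step $k$, choose any $s_k\in C_k$ and then any sufficiently large $a_k\in\N$. One can respond at each step with a cone $C_{k+1}$ so that, whatever the choices, $s_k\cat a_k\le s_{k+1}$, the union $t$ of the $s_k$ belongs to every $C_k$, and
\begin{equation}\label{phases}
r(s_k,t)=\zeta_{a_k},\qquad r(s,t)=r(s,s_k)\ \text{ if } s<s_k \text{ and } s_k(|s|)\le a_k .
\end{equation}
\end{lema}

\begin{proof}
Let $C_k=C(u_k,\beta_k)$, and let $a_k$ be so large that $u_{k+1}=s_k\cat a_k$ satisfies $w(u_{k+1})<\beta_k$. Choose $\beta_{k+1}$ with
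$$w(u_{k+1})<\beta_{k+1}<\min\{\beta_k,\ w(u_{k+1})+2^{-a_k}\}$$
and put $C_{k+1}=C(u_{k+1},\beta_{k+1})$. Then $w(t)\le\beta_{k+1}<\beta_k$, so $t\in C_k$. The positions of $t$ after $|s_k|$ contribute less than $2^{-a_k}$ to $w(t)$, so the values there exceed $a_k=t(|s_k|)$. This gives (\ref{phases}).
\end{proof}

The third example uses a gluing procedure similar to the one in \cite{ak}. Suppose that we are given compact spaces $(Z_\gamma)_{\gamma\in\Gamma}$, a compact metrizable space $M$, and a set $\Lambda$. For each $\lambda\in\Lambda$ we are also given a sequence $(\gamma^\lambda_n)_n$ of distinct elements of $\Gamma$ and continuous maps $g^\lambda_n:Z_{\gamma_n^\lambda}\to M$. We assume that sequences with different indices $\lambda$ have only finitely many elements in common.

Let $Y$ be the disjoint union of the $Z_\gamma$ and of copies $M_\lambda$ of $M$. Put $V_\lambda=M_\lambda\cup\bigcup_n Z_{\gamma^\lambda_n}$, and let $G_\lambda:V_\lambda\to M$ be the identity on $M_\lambda$ and $g_n^\lambda$ on $Z_{\gamma_n^\lambda}$. Each $Z_\gamma$ is declared open, with its own topology. A basic neighbourhood of a point $a\in M_\lambda$ is obtained by removing finitely many $Z_\gamma$ from $G_\lambda^{-1}(O)$, where $O\subset M$ is open and contains $a$. Then $Y$ is locally compact and Hausdorff, each $V_\lambda$ is compact and open, and $G_\lambda$ is continuous.

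The \emph{glued space} is the one-point compactification $Z=Y\cup\{\infty\}$. Its \emph{blocks} are the sets $Z_\gamma$, $M_\lambda$ and $\{\infty\}$. If $|\Gamma|$, $|\Lambda|$ and the weights of the $Z_\gamma$ are at most $\cont$, then so is the weight of $Z$.

\begin{lema}\label{glue}
Let $\rho_\gamma\le1$ and $\sigma_\lambda\le 1$ be lower semicontinuous quasi-metrics fragmenting $Z_\gamma$ and $M_\lambda$. Assume that for each $\lambda$
\begin{equation}\label{compat}
\sigma_\lambda(a,b)\le\liminf\rho_{\gamma_n^\lambda}(x_n,y_n)
\end{equation}
whenever $n$ runs through an infinite subset of $\N$, $x_n,y_n\in Z_{\gamma_n^\lambda}$, $g_n^\lambda(x_n)\to a$ and $g_n^\lambda(y_n)\to b$. Let $\rho$ be the quasi-metric on $Z$ that extends all $\rho_\gamma$ and $\sigma_\lambda$ and equals $1$ on pairs from different blocks. Then $\rho$ is lower semicontinuous and fragments $Z$.
\end{lema}

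\begin{proof}
If a closed set meets some $Z_\gamma$, that intersection is relatively open. If it meets no $Z_\gamma$, its intersection with each $M_\lambda$ is relatively open. Hence $\rho$ fragments $Z$.

Let $(x_i,y_i)\to(x,y)$ be a net with $\rho(x_i,y_i)\le c<1$, so that $x_i$ and $y_i$ share a block. The sets $Z_\gamma$ and $V_\lambda$ are clopen unions of blocks, so $x$ and $y$ also share a block. We must show that $\rho(x,y)\le c$, and only the case of a block $M_\lambda$ needs comment. Passing to a subnet, either all $x_i,y_i$ lie in $M_\lambda$, or they lie in $Z_{\gamma^\lambda_{n(i)}}$ with $n(i)\to\infty$. In the first case use the semicontinuity of $\sigma_\lambda$. In the second, the metrizability of $M$ lets us extract a sequence to which (\ref{compat}) applies.
\end{proof}

\section{A polyhedral $\mathcal L_\infty$-space that embeds into no Asplund Lindenstrauss space}

\begin{teor}\label{A}
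There is an isomorphically polyhedral $\mathcal L_\infty$-space that is not isomorphic to a subspace of any Asplund Lindenstrauss space. In particular, it embeds into no isomorphically polyhedral Lindenstrauss space, and into no $C(K)$ with $K$ scattered.
\end{teor}

\begin{proof}
\emph{The space.} Order $S=T\times\{0,1,2,\dots\}$ by letting $(s,i)\preceq(t,j)$ if either $s=t$ and $i\le j$, or $s<t$ and $i\le t(|s|)$. For $p\in S$, the set $I_p=\{q:q\preceq p\}$ is countable and well ordered, and is compact in its order topology. The intersection of two such sets is another one. So there is a locally compact Hausdorff topology on $S$ in which the compact spaces $I_p$ are open. Its non-isolated points are the $(t,0)$ with $|t|$ a limit ordinal.

For $p=(t,j)$ define $f_p:S\to\C$ by $f_p(s,i)=r(s,t)$ if $(s,i)\in I_p$, and $f_p=0$ off $I_p$. Let $X$ be the space of all $x:S\to\C$ such that $|x|$ vanishes at infinity and $x\overline{f_p}$ is continuous on $I_p$ for every $p$. We give it the supremum norm.

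By (\ref{cocycle}), $f_q\overline{f_p}$ is locally constant on $I_p$, so $f_q\in X$. The elements of $X$ supported in $I_p$ therefore form the space
$$X_p=\{hf_p: h\in C(I_p,\C)\}.$$
Every compact open $U\subset S$ is a finite disjoint union of clopen subsets of sets $I_p$. Hence the elements of $X$ supported in $U$ form a space isometric to $C(U,\C)$, and the spaces $X_p$ span a dense subspace of $X$. Since these sets $U$ are countable, the Riesz representation theorem shows that the functionals on $X$ are the maps $x\mapsto\re\langle m,x\rangle$, where
$$\langle m,x\rangle=\sum_{q\in S}m(q)x(q),\qquad m\in\ell_1(S,\C).$$
Thus $X^*=\ell_1(S,\C)$, and $X$ is an Asplund $\mathcal L_\infty$-space.

\smallskip
\emph{The polyhedral norm.} We use a Talagrand operator, as in \cite{haydon,fpst}. For $x\in X$ put
$$Jx(s,i)=2^{-i}\big(x(s,i)-x(s,i+1)\big).$$
We claim that $J$ maps $X$ into $c_0(S,\C)$. By density it suffices to consider $x=hf_p$ with $p=(t,j)$ and $h$ locally constant. Apart from finitely many points, $Jx$ is then supported on the points $(s,t(|s|))$ with $s<t$. There $|Jx|\le 2^{-t(|s|)}\|x\|$, and these bounds are summable.

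If $x\ne0$, then $|x|$ attains its maximum at some point $(s,i)$. Since $x(s,i')\to0$ as $i'\to\infty$, we may take the largest such $i$ for this $s$. So there is $q$ with $|x(q)|=\|x\|$ and $Jx(q)\neq0$. Define an equivalent norm by
$$|||x|||=\sup\big\{\re(z\,x(q))+2^{-n}\re(z'Jx(q))\big\},$$
where $q\in S$, $n\ge2$, $z^{2^n}=1$ and $(z')^4=1$. For $x\neq 0$, the point $q$ just found gives, when $n$ is large,
$$|||x|||\ge\|x\|\cos(2^{-n}\pi)+2^{-n-1}|Jx(q)|>\|x\| .$$

Let $F\subset X$ be finite dimensional. By compactness there is $\varepsilon>0$ such that $|||x|||\ge1+2\varepsilon$ for all $x\in F$ with $\|x\|=1$. For all but finitely many pairs $(q,n)$ we have $2^{-n}|Jx(q)|\le\varepsilon$ for all these $x$, and such pairs can be dropped from the supremum. So on $F$ the new norm is the maximum of finitely many functionals.

\smallskip
\emph{There is no embedding.} Suppose that $\iota:X\to E$ is an isomorphic embedding of norm one into an Asplund Lindenstrauss space. The set $\mathcal M=\iota^*(B_{E^*})$ is weak* compact, lies in the unit ball of $\ell_1(S,\C)$, and contains a ball around $0$. For $t\in T$ put
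$$m[t]=\sum_{i\ge0}m(t,i),\qquad \mu(t)=\sup_{m\in\mathcal M}|m[t]|>0 .$$
We will find $t$ such that $\{m[t]:m\in\mathcal M\}$ contains the whole circle of radius $\mu(t)$.

Fix a countable base of $\D^\N$ that includes the whole space, and a countable base of $\T$ consisting of nonempty arcs. List all pairs of basic sets as $(W_n,O_n)_n$, with each pair repeated infinitely often.

We apply Lemma \ref{chain}. At step $k$ choose $s_k\in C_k$ and $m_k\in\mathcal M$ such that $v_k=m_k[s_k]$ satisfies $|v_k|>\sup_{C_k}\mu-1/k$. Put $p_k=(s_k,0)$ and
$$b_{j,k}=\sum_{p_j\prec q\prec p_k}m_k(q)f_{p_k}(q)\quad(j<k),\qquad P_k=(v_k,b_{1,k},\dots,b_{k-1,k},0,0,\dots).$$
Let $n$ be the least index not used at an earlier step such that $P_k\in W_n$. Choose $a_k$ with $\zeta_{a_k}\in O_n$, and so large that each of the sets
\begin{equation}\label{three}
\begin{gathered}
\{(s,i):s<s_k,\ s_k(|s|)>a_k\},\qquad\{(s_k,i):i>a_k\},\\
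\{(u,i):u\ge s_k\cat a_k\}
\end{gathered}
\end{equation}
has $|m_k|$-mass less than $1/k$. This is possible because, as $a_k$ grows, the first two sets decrease to the empty set and the third runs through pairwise disjoint sets.

Let $t$ be the union of the $s_k$, put $p=(t,0)$, and let $y_j\in X$ be equal to $f_p$ on $I_p\setminus I_{p_j}$ and to $0$ elsewhere. For $k>j$, split $I_p\setminus I_{p_j}$ into the points below $p_k$, the points $(s_k,i)$ with $i\le a_k$, and the rest. By (\ref{phases}) and (\ref{three}),
\begin{equation}\label{est}
|\langle m_k,y_j\rangle-b_{j,k}-\zeta_{a_k}v_k|\le 4/k .
\end{equation}

Fix a cluster point $P=(v,b_1,b_2,\dots)$ of $(P_k)$. As $t\in C_k$ for all $k$, we have $|v|\ge\mu(t)$. Every index $n$ with $P\in W_n$ is used at some step, since $W_n$ contains infinitely many $P_k$. Hence for each $\zeta\in\T$ there is a subsequence along which $(P_k,\zeta_{a_k})\to(P,\zeta)$. Let $m\in\mathcal M$ be a weak* cluster point of the corresponding $m_k$.

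By (\ref{est}), $\langle m,y_j\rangle=b_j+\zeta v$. The functions $y_j$ converge pointwise to the indicator of $\{p\}$. So $b=\lim b_j$ exists and $m(t,0)=b+\zeta v$. For $i\ge1$ the point $(t,i)$ is isolated and $|m_k(t,i)|<1/k$ by (\ref{three}), whence $m(t,i)=0$. Thus $m[t]=b+\zeta v$. Since $\zeta$ is arbitrary, $|b|+|v|\le\mu(t)$. It follows that $b=0$ and $|v|=\mu(t)$, so $t$ is as required.

The number $m[t]$ depends only on the restriction of $m$ to the separable space spanned by the $X_{(t,j)}$, $j\ge0$. The image of this space under $\iota$ lies in a separable Lindenstrauss subspace $E_0$ of $E$, and $E_0^*$ is isometric to $\ell_1$ because $E$ is Asplund. We obtain a real linear operator $R:\ell_1\to\C$ of norm $\mu(t)$ such that $R(B_{\ell_1})$ contains the circle of radius $\mu(t)$. By the strict convexity of the disc, every point of that circle has the form $\pm Re_n$, where $(e_n)$ is the unit vector basis. This is impossible, as the circle is uncountable.
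\end{proof}

The obstruction is not visible in separable subspaces of $X$. Each of them is supported on a countable union of sets $I_p$, hence lies in a $c_0$-sum of countably many spaces $C(U,\C)$ with $U$ countable and compact. It therefore embeds into some $C(\alpha)$ with $\alpha<\omega_1$.

\section{A Radon--Nikod\'ym compact space with no zero-dimensional Radon--Nikod\'ym cover}

\begin{teor}\label{B}
There is an RN compact space that is not a continuous image of any zero-dimensional RN compact space.
\end{teor}

\begin{proof}
Let $X$ be the space of Theorem \ref{A}, let $\delta_q$ be the unit vectors of $X^*=\ell_1(S,\C)$, and put
$$K=\{0\}\cup\{z\delta_q: z\in\T,\ q\in S\}.$$
A net $z_i\delta_{q_i}$ tends weak* to $0$ if $q_i\to\infty$. It tends to $z\delta_q$ if $q_i\to q$ and $z_if_q(q_i)\to z$. So $K$ is weak* compact, and it is RN because $X$ is Asplund. For $t\in T$ write $\T_t=\{z\delta_{(t,0)}:z\in\T\}$.

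Suppose that $\varphi:L\to K$ is a continuous surjection, where $L$ is compact, zero-dimensional, and fragmented by a lower semicontinuous metric $d$. Let $\mathcal A_n$ be the family of clopen subsets of $L$ that separate no two points at distance less than $1/n$. By Lemma \ref{frag}(i), each clopen set belongs to $\mathcal A_n$ for all large $n$. Write $x\sim_ny$ if no member of $\mathcal A_n$ separates $x$ from $y$. This is a closed equivalence relation, and $d(x,y)<1/n$ implies $x\sim_ny$.

Let $\theta_n(t)$ be the largest $\theta\in[0,\pi]$ for which there are $x\sim_ny$ in $\varphi^{-1}(\T_t)$ with $\varphi(y)=e^{i\theta}\varphi(x)$. It exists by compactness. Put $T_n=\{t\in T:\theta_n(t)\le\pi/2\}$. Every $t$ belongs to some $T_n$. Indeed, $L$ has a finite clopen partition on whose members the continuous function $x\mapsto\langle\varphi(x),f_{(t,0)}\rangle$ oscillates by less than $1$, and this partition lies in some $\mathcal A_n$.

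List as $(n_k,O_k)_k$ all pairs formed by a positive integer and an arc from a countable base of $\T$, each pair infinitely often. We apply Lemma \ref{chain}. If $C_k$ misses $T_{n_k}$, the choices at step $k$ are arbitrary. Otherwise choose $s_k\in C_k\cap T_{n_k}$ with
$$\theta_{n_k}(s_k)>\sup\{\theta_{n_k}(s):s\in C_k\cap T_{n_k}\}-1/k .$$
Take points $x_k\sim_{n_k}y_k$ witnessing the value $\theta_{n_k}(s_k)$, write $\varphi(x_k)=z_k\delta_{(s_k,0)}$, and choose $a_k$ so that $z_k\zeta_{a_k}\in O_k$.

Let $t$ be the union of the $s_k$. Fix $n$ with $t\in T_n$, and put $\theta=\theta_n(t)$. Since $t\in C_k$, we have $\theta-1/k<\theta_n(s_k)\le\pi/2$ whenever $n_k=n$. Given $z\in\T$, there is a sequence of such indices $k$ along which $z_k\zeta_{a_k}\to z$ and $\theta_n(s_k)\to\theta'$, for some $\theta'\in[\theta,\pi/2]$. Let $(x,y)$ be a cluster point of the corresponding pairs $(x_k,y_k)$. Then $x\sim_ny$, and (\ref{phases}) gives
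$$\varphi(x)=z\delta_{(t,0)},\qquad\varphi(y)=e^{i\theta'}\varphi(x).$$
The maximality of $\theta$ forces $\theta'=\theta$. Hence $\varphi$ maps the closed set
$$A=\{x\in\varphi^{-1}(\T_t):\ \varphi(y)=e^{i\theta}\varphi(x)\text{ for some }y\sim_nx\}$$
onto $\T_t$.

By Lemma \ref{frag}(ii) there are $x,x'\in A$ with $d(x,x')<1/n$ and $\varphi(x')=e^{i\eta}\varphi(x)$, where $0<\eta<\pi/2$. Take $y'\sim_nx'$ with $\varphi(y')=e^{i\theta}\varphi(x')$. Then $x\sim_ny'$ and $\varphi(y')=e^{i(\theta+\eta)}\varphi(x)$, which contradicts the maximality of $\theta$.
\end{proof}

Evaluation identifies $X$ with the space of those $F\in C(K,\C)$ such that $F(zm)=zF(m)$ for all $z\in\T$ and $m\in K$. Averaging over $\T$ projects $C(K,\C)$ onto this space. (Odd functions under a change of sign play a similar role in \cite{ps}.) So $X$ has Pe\l czy\'nski's property $(V)$ and is a Lindenstrauss--Pe\l czy\'nski space, and neither of the two obstructions used in \cite{cp} applies to it.

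\section{A quasi Radon--Nikod\'ym compact space with no Radon--Nikod\'ym cover}

In the last proof the defect grew by an uncontrolled amount. In the absence of the triangle inequality we can make it grow by a fixed amount each time.

\begin{teor}\label{C}
There is a quasi RN compact space of weight at most $\cont$ that is not a continuous image of any RN compact space.
\end{teor}

\begin{proof}
We first construct compact spaces $K_k$, $k\ge0$, of weight at most $\cont$, with lower semicontinuous fragmenting quasi-metrics $\rho_k\le1$. A \emph{chart} of $K_k$ is a continuous map $g:K_k\to\{0,1,\dots,k\}$ such that
$$|g(x)-g(y)|\le1\quad\text{whenever }\rho_k(x,y)<1 .$$
The set $\mathcal G_k$ of charts has cardinality at most $\cont$, since $K_k$ has at most $\cont$ clopen sets. A chart $g$ has \emph{complexity} $m\ge2$ if $\rho_k(x,y)<1/m$ implies $g(x)=g(y)$. By Lemma \ref{frag}(i), every chart has some complexity.

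\smallskip
\emph{The spaces $K_k$.} Let $K_0$ be a point, and suppose that $K_k$ has been defined. Let $(Z_\gamma,\rho_\gamma)$, $\gamma\in\R$, be copies of $(K_k,\rho_k)$. Let $\Delta\subset[0,1]$ be the Cantor set, let $(c_n)$ be a dense sequence in $\Delta$, and put $M=\Delta\times\{0,\dots,k\}$.

Let $\Lambda$ be the set of triples $\lambda=(D,m,(g_\gamma)_{\gamma\in D})$, where $D\subset\R$ is countable with uncountable closure and each $g_\gamma$ is a chart of $K_k$ of complexity $m$. There are at most $\cont$ triples, and each $D$ has $\cont$ accumulation points. So, as in \cite{vd,ak}, we can choose by transfinite recursion a different accumulation point for each $\lambda$, and a sequence $(\gamma_n^\lambda)_n$ of distinct points of $D$ converging to it. Any two of these sequences have finitely many points in common. Define
$$g_n^\lambda(x)=\big(c_n,\ g_{\gamma_n^\lambda}(x)\big)\qquad(x\in Z_{\gamma_n^\lambda})$$
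and
$$\sigma_\lambda\big((c,i),(c',i')\big)=
\begin{cases}
|c-c'|/2&\text{if } i=i',\\
1/m&\text{if } c=c'\text{ and }|i-i'|=1,\\
1&\text{otherwise.}
\end{cases}$$
This quasi-metric is lower semicontinuous. It fragments $M$, since it is continuous on each of the open sets $\Delta\times\{i\}$.

In (\ref{compat}) the limits have the form $(c,i)$ and $(c,i')$. If $i=i'$ there is nothing to check. If $|i-i'|=1$, then eventually $\rho_k(x_n,y_n)\ge1/m$, because the charts have complexity $m$. If $|i-i'|\ge2$, then eventually $\rho_k(x_n,y_n)=1$. So Lemma \ref{glue} applies, and we let $(K_{k+1},\rho_{k+1})$ be the glued space.

\smallskip
\noindent\textbf{Claim.} \emph{Let $L$ be a compact space fragmented by a lower semicontinuous metric $d$, let $\varphi:L\to K_k$ be a continuous surjection, and let $\varepsilon>0$. Then there are $g\in\mathcal G_k$ and $x,y\in L$ with $d(x,y)<\varepsilon$, $g(\varphi(x))=0$ and $g(\varphi(y))=k$.}
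\smallskip

This is trivial for $k=0$. Assume it for $k$, and let $\varphi:L\to K_{k+1}$ be given. For each $\gamma\in\R$, the induction hypothesis applied to $\varphi^{-1}(Z_\gamma)$ and $\varepsilon/2$ yields a chart $g_\gamma$ and points $x_\gamma,y_\gamma$. For some $m$, the set of those $\gamma$ for which $g_\gamma$ has complexity $m$ is uncountable. Let $D$ be a countable dense subset of it. Then $\lambda=(D,m,(g_\gamma)_{\gamma\in D})$ belongs to $\Lambda$.

Given $c\in\Delta$, let $n\to\infty$ so that $c_n\to c$. Then $\varphi(x_{\gamma_n^\lambda})$ and $\varphi(y_{\gamma_n^\lambda})$ converge to the points $(c,0)$ and $(c,k)$ of $M_\lambda$. Taking cluster points in $L\times L$, we see that the compact set
$$\{(x,y,c):\ d(x,y)\le\varepsilon/2,\ \varphi(x)=(c,0)\in M_\lambda,\ \varphi(y)=(c,k)\in M_\lambda\}$$
contains a triple for every $c\in\Delta$. Apply Lemma \ref{frag}(ii) to its projection on the first coordinate. We obtain triples $(x,y,c)$ and $(x',y',c')$ in this set with $c\ne c'$ and $d(x,x')<\varepsilon/2$. By the triangle inequality, $d(x,y')<\varepsilon$.

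Choose a clopen set $U\subset\Delta$ containing $c'$ but not $c$. Define $h:M\to\{0,\dots,k+1\}$ by $h(a,i)=i+1_U(a)$, and let $g$ be equal to $h\circ G_\lambda$ on $V_\lambda$ and to $0$ elsewhere. It is continuous, and $g(\varphi(x))=0$ and $g(\varphi(y'))=k+1$.

It remains to check that $g$ is a chart. Two points with $\rho_{k+1}<1$ lie in the same block. If this block is outside $V_\lambda$, then $g$ vanishes at both. If it is inside $V_\lambda$, their images $(a,i)$ and $(a',i')$ under $G_\lambda$ satisfy either $i=i'$, or $a=a'$ and $|i-i'|=1$. In both cases the values of $h$ differ by at most $1$. This proves the Claim.

\smallskip
\emph{The final space.} We glue once more. Let $\Gamma$ be the set of finite sequences $\gamma=(g_1,\dots,g_{n-1})$ with $n\ge1$ and $g_j\in\mathcal G_j$. For such a $\gamma$ let $(Z_\gamma,\rho_\gamma)$ be a copy of $(K_n,\rho_n)$. Let $M=[0,1]$ and $\Lambda=\prod_{n\ge1}\mathcal G_n$. For $\lambda=(g_n)_n$ put
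$$\gamma_n^\lambda=(g_1,\dots,g_{n-1}),\qquad g_n^\lambda=g_n/n,\qquad\sigma_\lambda(a,b)=|a-b| .$$
Different elements of $\Lambda$ have finitely many initial segments in common. If the right side of (\ref{compat}) is less than $1$, then $|g_n^\lambda(x_n)-g_n^\lambda(y_n)|\le1/n$ infinitely often, so $a=b$. Hence (\ref{compat}) holds. By Lemma \ref{glue}, the glued space $Z$ is quasi RN, and its weight is at most $\cont$.

Suppose that $\varphi:L\to Z$ is a continuous surjection and that a lower semicontinuous metric $d$ fragments the compact space $L$. We choose $g_1,g_2,\dots$ recursively. Given $\gamma=(g_1,\dots,g_{n-1})$, the Claim provides $g_n\in\mathcal G_n$ and $x_n,y_n\in\varphi^{-1}(Z_\gamma)$ with
$$d(x_n,y_n)<1/n,\qquad g_n(\varphi(x_n))=0,\qquad g_n(\varphi(y_n))=n .$$
For $\lambda=(g_n)_n$, the sequences $\varphi(x_n)$ and $\varphi(y_n)$ converge to the endpoints $0$ and $1$ of $M_\lambda$. A cluster point $(x,y)$ of the pairs $(x_n,y_n)$ thus satisfies $\varphi(x)\ne\varphi(y)$. But $d(x,y)=0$ by lower semicontinuity, a contradiction.
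\end{proof}

A Banach space is \emph{Asplund generated} if it contains a dense continuous linear image of an Asplund space. It is \emph{$\sigma$-Asplund generated} if, for each $\varepsilon>0$, its unit ball is a countable union of sets $A$ with the following property: for every countable $A_0\subset A$, the dual ball has a countable $\varepsilon$-net for the seminorm of uniform convergence on $A_0$. Fabian, Montesinos and Zizler \cite{fmz} show that subspaces of Asplund generated spaces are $\sigma$-Asplund generated, and that $C(K)$ is $\sigma$-Asplund generated if and only if $K$ is quasi RN. The first of these implications cannot be reversed.

\begin{coro}
There is a $\sigma$-Asplund generated $C(K)$-space that is not isomorphic to a subspace of any Asplund generated space.
\end{coro}

\begin{proof}
Let $Z$ be as in Theorem \ref{C}, so that $C(Z)$ is $\sigma$-Asplund generated. Suppose that it embeds into a space $Y$, and that some operator from an Asplund space into $Y$ has dense range. The adjoint of this operator is injective, so the closed balls of $Y^*$ are RN in the weak* topology. By the Hahn--Banach theorem, one of these balls contains an extension of every point evaluation on $C(Z)$. The extensions lying in that ball form an RN compact space, which restriction maps continuously onto $Z$. This contradicts Theorem \ref{C}.
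\end{proof}

\end{document}
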